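\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Zero loci of normal functions]{A short proof of the algebraicity of
the zero locus of an admissible normal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brosnan and Pearlstein that the zero
locus of an admissible normal function of any negative weight has analytic
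closure, and hence is algebraic when the base is. A count of Hodge types in an
exterior power takes the place of the several variable $\SL_2$-orbit theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex manifold $\bar S$, a Zariski open subset $S\subset\bar S$, and a
polarizable integral variation $\cH$ of pure Hodge structure of weight $w<0$
on $S$. Following Saito~\cite{Saito}, we call the class $\nu$ of an extension
\begin{equation}\label{e.ext}
  0\to\cH\to\cV\xrightarrow{\ \lambda\ }\Z(0)\to 0
\end{equation}
of variations of mixed Hodge structure an \emph{admissible normal function} if
$\cV$ is admissible relative to $\bar S$ in the sense of
Kashiwara~\cite{Ka86}. Its value $\nu(s)$ lies in the intermediate Jacobian of
$\cH_s$, and it vanishes exactly when $1\in\Z$ lifts to an integral vector in
$F^0\cV_s$~\cite{Carlson}. This paper gives a new proof of the following
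result.

\begin{theorem}[Brosnan--Pearlstein~\cite{BP}]\label{t.main}
Let $\nu$ be an admissible normal function, and let
$\cZ=\{s\in S:\nu(s)=0\}$. Then the topological closure of $\cZ$ in $\bar S$
is a closed analytic subset of $\bar S$.
\end{theorem}

If $S$ is a smooth algebraic variety, we take $\bar S$ to be a smooth
compactification and apply GAGA.

\begin{corollary}
An admissible normal function on a smooth complex algebraic variety vanishes
on an algebraic subset.
\end{corollary}

Green and Griffiths conjectured the corollary for $w=-1$. The proof
in~\cite{BP} computes the limits of the $\mathfrak{sl}_2$-splitting of $\cV$
along sequences tending to the boundary. Schnell~\cite{SchNeron} deduced the
case $w=-1$ from his construction of a N\'eron model, and Kato, Nakayama and
Usui~\cite{KNU11} obtained the theorem from their moduli spaces of log mixed
Hodge structures. Bakker, Brunebarbe, Klingler and Tsimerman~\cite{BBKT}
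recovered the algebraicity by o-minimal methods, taking the boundedness theorem
of~\cite{BP} as an input. All of these proofs rest on the several variable
$\SL_2$-orbit theorem for mixed Hodge structures~\cite{KNU08}, which in turn
builds on the pure case~\cite{CKS}.

We appeal to neither of these two theorems, and we use no
$\mathfrak{sl}_2$-splittings, Hodge norm estimates, Hodge modules or
o-minimality. Our input from the theory of degenerations is
Theorem~\ref{t.limit}, the existence of the limit mixed Hodge structures and
their weight filtrations, which is also the starting point of the earlier
proofs. The simplification comes from bounding a real lift of $1$ to $F^0\cV$
in a frame of Deligne's canonical extension, rather than in a flat frame. Such
a bound follows from the leading term of a single vector, the Pl\"ucker vector
of $F^{w+1}\cV$, and this term can be read off from Hodge types. We do not
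recover the finer asymptotic formulas of~\cite{BP}, which the theorem does not
require.

As usual, it is enough to prove a local statement.

\begin{theorem}\label{t.local}
Suppose that $\bar S$ is a polydisk $P$, that $S$ is the set
$P^*=\{s\in P: s_1\cdots s_r\neq0\}$, and that $\cH_\Z$ is torsion free with
unipotent monodromy. Then, after shrinking $P$ about the origin, the closure of
$\cZ$ in $P$ is analytic.
\end{theorem}

\subsection*{Overview}
Section~\ref{s.polydisk} recalls the local structure of admissible variations,
states our boundedness result, Theorem~\ref{t.bound}, and derives a finiteness
statement from it. Section~\ref{s.red} reduces Theorem~\ref{t.main} to
Theorem~\ref{t.local}, and Section~\ref{s.an} deduces Theorem~\ref{t.local}
from Theorem~\ref{t.bound}. Section~\ref{s.ext} contains two lemmas of linear
algebra, which are used in Section~\ref{s.proof} to prove
Theorem~\ref{t.bound}.

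\subsection*{Notation}
\begin{itemize}
\item[---] $P$ is a polydisk centered at the origin, of dimension at least
$r\geq0$, with coordinates $s=(s_1,s_2,\dots)$.
\item[---] A \emph{logarithm} of $s\in P^*$ is a point $z=x+iy\in\C^r$ with
$s_j=e^{2\pi iz_j}$ for $j\le r$. The pairs $(z,s)$ form the universal cover
of $P^*$.
\item[---] $V_\Z$ and $H_\Z$ are the lattices of flat integral sections of
$\cV$ and $\cH$ on this cover, $V$ and $H$ are their complexifications, and
$|\cdot|$ is a fixed norm.
\item[---] The monodromy about $s_j=0$ is $e^{N_j}$, and $N(z)=\sum_j z_jN_j$.
For $J\subset\{1,\dots,r\}$ we put $C(J)=\sum_{j\in J}\R_{>0}N_j$, with
$C(\emptyset)=\{0\}$.
\end{itemize}

\subsection*{Attributions}
The plan of first proving finiteness and then writing equations is that
of~\cite{CDK} and~\cite{BP}, as is the sorting of a sequence by rates of
growth. Lemma~\ref{l.lattice} and the equations of Section~\ref{s.an} are
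condensed versions of arguments of Schnell~\cite{SchCan}, who showed that a
unipotent integral local system has analytic closure in its canonical
extension. Lemma~\ref{l.lnf} is due to Cattani and Kaplan~\cite{CK89} in the
pure case and to Pearlstein~\cite{P} in the mixed case. Exponentially small
terms are discarded in Section~\ref{s.proof} in the same way as
in~\cite[\S7]{BP} and~\cite{BKT}. The subspace $B$ of that section is a step of
the reduced limit filtration studied in~\cite{KP,HP}, and
Lemma~\ref{l.nonzero} is an algebraic counterpart, for a single line, of the
norm estimates of~\cite{CKS,Ka85}. What we believe to be new is the use of
Theorem~\ref{t.bound} and its proof by way of Lemma~\ref{l.degree}.

\section{Admissible variations on a polydisk}\label{s.polydisk}

In this section we work under the hypotheses of Theorem~\ref{t.local}. The
monodromy of $\cV$ is then unipotent too. The $N_j$ are commuting nilpotent
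endomorphisms of $V_\Q$, and $\lambda\circ N_j=0$.

\subsection*{Deligne bigradings}
A real mixed Hodge structure $(F,M)$ has a functorial bigrading
$\bigoplus I^{p,q}$, compatible with tensor products, such that
\begin{equation}\label{e.bigrading}
  F^k=\bigoplus_{p\ge k}I^{p,q},\qquad
  M_k=\bigoplus_{p+q\le k}I^{p,q},\qquad
  \overline{I^{p,q}}\subset I^{q,p}\oplus\bigoplus_{p'<q,\ q'<p}I^{p',q'},
\end{equation}
and $\dim I^{p,q}=\dim I^{q,p}$; see \cite[\S1.2]{De} and~\cite[\S2]{CKS}. We
say that a vector in $I^{p,q}$ is \emph{homogeneous}, of type $(p,q)$ and of
weight $p+q$.

\subsection*{Limit mixed Hodge structures}
Let $L$ be a nilpotent operator preserving an increasing filtration $W'$. The
relative weight filtration $M=M(L,W')$, if it exists, is the unique increasing
filtration with $LM_k\subset M_{k-2}$ for which the maps
\begin{equation}\label{e.lefschetz}
  L^a:\Gr^M_{k+a}\Gr^{W'}_k\longrightarrow\Gr^M_{k-a}\Gr^{W'}_k
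  \qquad(k\in\Z,\ a\ge0)
\end{equation}
are isomorphisms.

Let $W$ be the weight filtration of $V$, and let $F(z,s)$ be the Hodge
filtration at a point of the universal cover. The filtration
$\Psi(s)=e^{-N(z)}.F(z,s)$ depends only on $s$. It is the Hodge filtration
written in a frame of the canonical extension.

The next theorem holds for every admissible variation on $P^*$ with unipotent
monodromy. In the pure case it is due to Schmid~\cite{Schmid} and Cattani and
Kaplan~\cite{CK82}. In the mixed case it is due to Steenbrink and
Zucker~\cite{SZ} for curves and to Kashiwara~\cite[\S\S1, 4, 5]{Ka86} in
general.

\begin{theorem}\label{t.limit}
\leavevmode
\begin{itemize}
\item[(a)] $\Psi$ extends to a holomorphic map from $P$ to a flag variety of
$V$. We write $F_\infty=\Psi(0)$.
\item[(b)] For each $J\subset\{1,\dots,r\}$, the filtration $M^J=M(L,W)$ exists
for $L\in C(J)$ and does not depend on $L$. It is preserved by all of
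$N_1,\dots,N_r$.
\item[(c)] Fix $c\gg0$ and put $g_J=\exp(ic\sum_{j\notin J}N_j)$. Then
$(g_J.F_\infty,M^J)$ is a real mixed Hodge structure, and each $N_j$ with
$j\in J$ is a morphism of type $(-1,-1)$ of it.
\item[(d)] If $J\subset K$, then $M^J$ is a filtration of $(g_K.F_\infty,M^K)$
by mixed Hodge substructures, and $M^K=M(L,M^J)$ for every
$L\in C(K\setminus J)$.
\end{itemize}
These constructions are functorial and compatible with tensor products.
\end{theorem}

We write $I_J^{p,q}$ for the bigrading of the structure in (c). When
$J=\{1,\dots,r\}$ we have $g_J=1$, and we omit the subscript. By functoriality,
$H$ is the sum of the spaces $I_J^{p,q}\cap H$, and $\lambda$ is nonzero on
$I_J^{p,q}$ exactly when $(p,q)=(0,0)$.

\subsection*{Local normal form}
Let $\mathfrak q$ be the Lie algebra of endomorphisms of $V$ that strictly
lower the first index of the bigrading $I^{p,q}$. The map
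$\Gamma\mapsto e^\Gamma.F_\infty$ identifies $\mathfrak q$ with an open subset
of the flag variety. After shrinking $P$, we therefore have
\[
  \Psi(s)=e^{\Gamma(s)}.F_\infty
\]
for a holomorphic map $\Gamma:P\to\mathfrak q$ with $\Gamma(0)=0$.

\begin{lemma}\label{l.lnf}
If $j\le r$ and $s_j=0$, then $e^{\Gamma(s)}$ commutes with $N_j$.
\end{lemma}

\begin{proof}
Griffiths transversality for $F=e^{N(z)}e^{\Gamma(s)}.F_\infty$ in the
direction $z_j$ says that
\[
  e^{-\Gamma}N_je^{\Gamma}
  +2\pi i\,s_j\,e^{-\Gamma}\frac{\partial e^{\Gamma}}{\partial s_j}
\]
maps each $F^p_\infty$ into $F^{p-1}_\infty$. By continuity, so does
$e^{-\Gamma}N_je^\Gamma$ along $s_j=0$, and hence so does
$e^{-\Gamma}N_je^\Gamma-N_j$. This difference lowers the first index by at
least two, so it is zero.
\end{proof}

\subsection*{Boundedness}
The following theorem is the heart of the paper. It is proved in
Section~\ref{s.proof}.

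\begin{theorem}\label{t.bound}
After shrinking $P$, there is a constant $C$ with the following property. Let
$z$ be a logarithm of $s\in P^*$, and let $v\in V_\R$ satisfy $\lambda(v)=1$.
If $u=e^{-N(z)}v$ lies in $\Psi^0(s)$, then $|u|\le C$.
\end{theorem}

\begin{remark}
The vector $u$ need not converge as $s\to0$. For the section $s_1$ of the
family of elliptic curves $\C^*/(s_1s_2)^\Z$, there is a basis $e_0,e_1$ of
$F^0_\infty$ in which $u=e_0-\frac{y_1}{y_1+y_2}e_1$.
\end{remark}

\subsection*{Finiteness}
The passage from $u$ back to $v$ involves no Hodge theory.

\begin{lemma}[cf.~\cite{SchCan}]\label{l.lattice}
Let $V_\Z$ be any lattice, and let $N_1,\dots,N_r$ be commuting nilpotent
endomorphisms of $V_\Q$. Let $v(m)\in V_\Z$ and $z(m)=x(m)+iy(m)\in\C^r$ be
sequences for which $e^{-N(z(m))}v(m)$ is bounded. Suppose that either
\textup{(i)} $x(m)$ is bounded or \textup{(ii)} $v(m)$ is constant. Then $v(m)$
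and $N(z(m))v(m)$ are bounded.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. The subspace
$V_0=\bigcap_j\ker N_j$ is nonzero and rational, so both sequences are bounded
modulo $V_0$ by induction. In particular, $v(m)$ takes finitely many values
modulo $V_0$. Treating these one at a time, we may write $v(m)=v+v'(m)$, where
$v$ is a fixed term of the sequence and $v'(m)\in V_0$ is real. Then
$N(z(m))v(m)=N(z(m))v$.

The linear map $\C^r\to V/V_0$ given by $z\mapsto N(z)v$ is bounded on the
sequence $z(m)$. Hence $z(m)=z'(m)+b(m)$, with $b(m)$ bounded and
$N(z'(m))v\in V_0$. Since the $N_j$ commute and kill $V_0$,
\[
  e^{-N(z(m))}v(m)=e^{-N(b(m))}v+v'(m)-N(z'(m))v .
\]
It follows that $v'(m)-N(z(m))v$ is bounded. In case (i), taking real parts
shows that $v'(m)$ is bounded, and in case (ii) we have $v'(m)=0$. Either way,
both $v'(m)$ and $N(z(m))v$ are bounded.
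\end{proof}

Let $\Lambda=\{v\in V_\Z:\lambda(v)=1\}$. Theorem~\ref{t.bound} and case (i) of
the lemma give the following.

\begin{corollary}\label{c.finite}
Let $P$ be as in Theorem~\ref{t.bound}. Only finitely many $v\in\Lambda$
satisfy $e^{-N(z)}v\in\Psi^0(s)$ for some $s\in P^*$ and some logarithm $z$ of
$s$ with $x\in[0,1]^r$.
\end{corollary}

\section{Reductions}\label{s.red}

\begin{proof}[Proof that Theorem~\ref{t.local} implies Theorem~\ref{t.main}]
The assertion is local on $\bar S$, and we may assume that $S$ is dense.
Dividing $\cH_\Z$ and $\cV_\Z$ by their torsion does not change $\cZ$, so we
may assume that they are torsion free.

Let $f:\bar T\to\bar S$ be a proper surjective holomorphic map of manifolds
with $f^{-1}(S)$ dense. Admissibility is tested on disks, so $f^*\nu$ is
admissible. Its zero locus is $f^{-1}(\cZ)$. As $f$ is closed and continuous,
it maps the closure of $f^{-1}(\cZ)$ onto the closure of $\cZ$. By Remmert's
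proper mapping theorem, it is therefore enough to treat $f^*\nu$.

We use this twice. First, by resolution of singularities, we may assume that
$\bar S\setminus S$ is a normal crossing divisor, and then that
$(\bar S,S)=(P,P^*)$. Second, the monodromy of $\cH$ is quasi-unipotent by
Borel's theorem~\cite[Lemma~4.5]{Schmid}, so it becomes unipotent on a finite
cover that raises $s_1,\dots,s_r$ to a suitable power. Now
Theorem~\ref{t.local} applies.
\end{proof}

\section{Analyticity of the zero locus}\label{s.an}

\begin{proof}[Proof of Theorem~\ref{t.local}, assuming Theorem~\ref{t.bound}]
Shrink $P$ as in Theorem~\ref{t.bound}. For $v\in\Lambda$, put
\[
  \cZ_v=\{s\in P^*: e^{-N(z)}v\in\Psi^0(s)
        \text{ for some logarithm $z$ of $s$}\}.
\]
If $z$ is any logarithm of $s$, then $s\in\cZ$ if and only if some
$v\in\Lambda$ lies in $F^0(z,s)$. We can always take $x\in[0,1]^r$, so by
Corollary~\ref{c.finite} the set $\cZ$ is the union of finitely many of the
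$\cZ_v$. It suffices to show that each $\cZ_v$ has analytic closure.

Fix $v$. The image of the homomorphism $\Z^r\to V_\Q$, $z\mapsto N(z)v$, is
free, say of rank $k$. Choose a surjection
$\phi=(\phi_1,\dots,\phi_k):\Z^r\to\Z^k$ with the same kernel, choose a right
inverse $\rho:\Z^k\to\Z^r$, and extend both $\C$-linearly. Since the $N_jv$ are
rational, $N(z)v=0$ is equivalent to $\phi(z)=0$ for all $z\in\C^r$. Hence
\[
  N(z)v=N(\rho\phi(z))v,\qquad e^{-N(z)}v=e^{-N(\rho\phi(z))}v,
\]
and the linear map $\zeta\mapsto N(\rho(\zeta))v$ is injective on $\C^k$.

Write $\phi_l(z)=(\mu_l-\mu_l')\cdot z$ with $\mu_l,\mu'_l\in\Z^r_{\ge0}$. Let
$A\subset P\times\C^k$ be the closed analytic set of pairs $(s,\zeta)$ such
that
\begin{equation}\label{e.A}
  s^{\mu_l}=e^{2\pi i\zeta_l}s^{\mu'_l}\quad(1\le l\le k),
  \qquad e^{-N(\rho(\zeta))}v\in\Psi^0(s),
\end{equation}
and let $A^*=A\cap(P^*\times\C^k)$. If $z$ is a logarithm of $s\in P^*$, the
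first $k$ equations say that $\zeta-\phi(z)\in\Z^k$. As $\phi(\Z^r)=\Z^k$, they
hold exactly when $\zeta=\phi(z')$ for some logarithm $z'$ of $s$. Thus $A^*$
projects onto $\cZ_v$.

The coordinate $\zeta$ is bounded on $A^*$. Indeed, take any sequence of points
$(s(m),\zeta(m))$ of $A^*$, and write $\zeta(m)=\phi(z(m))$ with $z(m)$ a
logarithm of $s(m)$. Theorem~\ref{t.bound} bounds $e^{-N(z(m))}v$. Case (ii) of
Lemma~\ref{l.lattice} then bounds $N(z(m))v=N(\rho(\zeta(m)))v$, and hence
$\zeta(m)$.

The closure of $A^*$ in $P\times\C^k$ is the union of those irreducible
components of $A$ that meet $A^*$, so it is analytic. It is proper over $P$
because $\zeta$ is bounded on it. Its image in $P$ is therefore the closure of
$\cZ_v$, and this image is analytic by Remmert's theorem.
\end{proof}

\section{Exterior powers}\label{s.ext}

Let $h^p=\dim\Gr^p_{F_\infty}H$. By Theorem~\ref{t.limit}(c) with
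$J=\emptyset$, these are the Hodge numbers of a pure Hodge structure of weight
$w$, so that $h^p=h^{w-p}$. Since $g_J$ preserves $H$, we have for every $J$
\begin{equation}\label{e.hodge}
  \sum_q\dim(I_J^{p,q}\cap H)=h^p,\qquad
  \sum_p\dim(I_J^{p,q}\cap H)=h^q .
\end{equation}
Put
\[
  n=\sum_{p>w}h^p,\qquad p_0=\sum_{p>w}p\,h^p .
\]
Because $w<0$, the space $F_\infty^{w+1}$ contains $F^0_\infty$. Hence
$\lambda$ does not vanish on it, and it has dimension $n+1$. Choose a generator
$\eta$ of the line $\ext^{n+1}F_\infty^{w+1}$, and let $\xi=\iota_\lambda\eta$
be its contraction with $\lambda$. Then $\xi$ generates the line
$\ext^n(F^{w+1}_\infty\cap H)$.

The $N_j$ act on the exterior algebra $\ext V$ as derivations, and elements of
$\mathrm{GL}(V)$ act as automorphisms. The $N_j$ commute with one another, with
each $g_J$, and with $\iota_\lambda$.

Fix $J$, and give $\ext V$ the bigrading induced by $I_J^{p,q}$. The space
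$g_J.F_\infty^{w+1}$ has a homogeneous basis consisting of $n$ vectors of $H$
and one vector of type $(0,0)$. So $g_J\eta$ and $g_J\xi$ are homogeneous of
the same type $(p_0,q_J)$, for some integer $q_J$. We define
\[
  d_J=p_0+q_J-nw,\qquad B_J=\bigoplus_{q<0}I_J^{p,q}\subset H .
\]
Thus $g_J\xi$ has weight $nw+d_J$. In particular $d_\emptyset=0$, since
$\ext^nH$ is pure of weight $nw$ for $M^\emptyset=W$.

\begin{lemma}\label{l.degree}
We have $\dim B_J=n$ and $d_J\geq0$. Let $T$ be a product of $d$ operators, each
a linear combination of the $N_j$ with $j\in J$.
\begin{itemize}
\item[(a)] If $d>d_J$, then $T\eta=0$.
\item[(b)] If $d=d_J$, then $Tg_J\xi$ lies in the line $\ext^nB_J$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e.hodge} and the symmetry $h^q=h^{w-q}$, we have
$\dim B_J=\sum_{q<0}h^q=n$, and the second index of the line $\ext^nB_J$ is
\[
  \kappa=\sum_{q<0}q\,h^q=\sum_{p>w}(w-p)h^p=nw-p_0=q_J-d_J .
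\]
Choose a homogeneous basis of $V$. The basis vectors with negative second index
are those in $B_J$. Hence every exterior product of distinct basis vectors has
second index at least $\kappa$, and among products of $n$ factors equality
holds only for the one that spans $\ext^nB_J$. In particular $q_J\ge\kappa$,
that is, $d_J\ge0$. Finally, $Tg_J\eta=g_JT\eta$ and $Tg_J\xi$ have second
index $q_J-d=\kappa+d_J-d$. This proves (a) and (b).
\end{proof}

Part (a) is where the admissibility of the extension does its work. The integer
$d_J$ depends only on $\cH$, yet it bounds the order of nilpotence on the
vector $\eta$, which depends on $\cV$. The next lemma shows that along a chain
of subsets these bounds are all attained at once.

\begin{lemma}\label{l.nonzero}
Let $\emptyset=J_0\subset J_1\subset\dots\subset J_k$ be subsets of
$\{1,\dots,r\}$. For $1\le l\le k$, let $L_l\in C(J_l\setminus J_{l-1})$ and
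$a_l=d_{J_l}-d_{J_{l-1}}$. Then every $a_l\ge0$, and
\[
  L_1^{a_1}\cdots L_k^{a_k}\xi\neq0 .
\]
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put $J=J_{k-1}$,
$K=J_k$, $E=\ext^nH$ and $T=L_1^{a_1}\cdots L_{k-1}^{a_{k-1}}$. The product $T$
has $d_J$ factors, and $T\xi\ne0$ by induction. As
$T\xi=\iota_\lambda T\eta$, Lemma~\ref{l.degree}(a) for $K$ gives
$d_J\le d_K$. So $a_k\ge0$.

For the structure $(g_J.F_\infty,M^J)$, the nonzero vector $g_JT\xi$ is
homogeneous of weight
\[
  e:=(nw+d_J)-2d_J=nw-d_J .
\]
It therefore lies in $M^J_eE$ and has nonzero class in $\Gr^{M^J}_eE$. The same
is true of $g_KT\xi$, because the automorphisms $g_J$ and $g_K$ preserve $M^J$.

For the structure $(g_K.F_\infty,M^K)$, the vector $g_KT\xi$ is homogeneous of
weight $(nw+d_K)-2d_J=e+a_k$. By Theorem~\ref{t.limit}(d), $\Gr^{M^J}_eE$ is a
subquotient of this mixed Hodge structure. The class of $g_KT\xi$ in it is
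nonzero and homogeneous of weight $e+a_k$, so it defines a nonzero element of
\[
  \Gr^{M^K}_{e+a_k}\Gr^{M^J}_eE .
\]
Since $M^K=M(L_k,M^J)$, the operator $L_k^{a_k}$ is injective on this space
by~\eqref{e.lefschetz}. Hence $L_k^{a_k}T\xi\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{t.bound}}\label{s.proof}

Suppose that the theorem is false. Then there are points $s(m)\to0$ of $P^*$,
logarithms $z(m)$, and real vectors $v(m)$ with $\lambda(v(m))=1$, such that
\[
  u(m)=e^{-N(z(m))}v(m)\in\Psi^0(s(m)),\qquad |u(m)|\to\infty .
\]
We mostly suppress $m$ from the notation. After passing to a subsequence,
$u/|u|$ converges to a vector $u_\infty\ne0$. Since $\lambda(u)=1$ and $\Psi$
is continuous,
\begin{equation}\label{e.uinf}
  u_\infty\in F^0_\infty\cap H .
\end{equation}

The vector $\eta(s)=e^{\Gamma(s)}\eta$ generates $\ext^{n+1}\Psi^{w+1}(s)$. As
$u\in\Psi^0(s)\subset\Psi^{w+1}(s)$, we have $u\wedge\eta(s)=0$. The reality of
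$v$ gives $\bar u=e^{-N(\bar z)}v=e^{2iN(y)}u$. Applying the automorphism
$e^{2iN(y)}$, we obtain
\begin{equation}\label{e.wedge}
  \bar u\wedge e^{2iN(y)}\eta(s)=0 .
\end{equation}
We now find the leading term of the second factor.

Each $y_j$ tends to infinity. After passing to a subsequence and renumbering
$s_1,\dots,s_r$, we may assume that $y_1\ge\dots\ge y_r\ge y_{r+1}:=1$ and that
each ratio $y_{j+1}/y_j$ converges. Let $j_1<\dots<j_k=r$ be the indices for
which the limit is zero. (If $r=0$, then $k=0$ and the products below are
empty.) Put $J_0=\emptyset$ and $t_{k+1}=1$, and for $1\le l\le k$ put
\[
  J_l=\{1,\dots,j_l\},\qquad d_l=d_{J_l},\qquad t_l=y_{j_l},\qquad
  \tau_l=t_{l+1}/t_l .
\]
Then $0<\tau_l\le1$ and $\tau_l\to0$. Moreover $N(y)=\sum_l t_lL_l(m)$, where
\[
  L_l(m)=\sum_{j\in J_l\setminus J_{l-1}}\frac{y_j}{t_l}\,N_j
  \ \longrightarrow\ L_l\in C(J_l\setminus J_{l-1}).
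\]
Let $a=(a_1,\dots,a_k)$ be as in Lemma~\ref{l.nonzero}, so that
$a_1+\dots+a_l=d_l$. We use multi-index notation.

\begin{lemma}\label{l.leading}
Along the sequence,
$\displaystyle
 t^{-a}\,e^{2iN(y)}\eta(s)\longrightarrow\frac{(2i)^{|a|}}{a!}\,L^a\eta$.
\end{lemma}

\begin{proof}
Write $\sigma_l=\alpha_1+\dots+\alpha_l$ for the partial sums of a multi-index
$\alpha\in\Z^k_{\geq0}$. Since $t_l=(\tau_l\cdots\tau_k)^{-1}$, the left side
equals
\[
  \sum_\alpha\frac{(2i)^{|\alpha|}}{\alpha!}\,
  \tau_1^{d_1-\sigma_1}\cdots\tau_k^{d_k-\sigma_k}\,L(m)^\alpha\eta(s).
\]
By nilpotence, $\alpha$ runs over a finite set independent of $m$. The term
with $\alpha=a$ tends to the stated limit. If $\alpha\neq a$ and
$\sigma_l\le d_l$ for all $l$, then the term tends to zero, because some
$\tau_l$ occurs with a positive exponent and none with a negative one.

In the remaining case, let $l$ be the smallest index with $\sigma_l>d_l$. Then
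\[
  \tau_1^{d_1-\sigma_1}\cdots\tau_k^{d_k-\sigma_k}
  \le(\tau_l\cdots\tau_k)^{-|\alpha|}=t_l^{|\alpha|}.
\]
Let $s'$ be the point obtained from $s$ by setting $s_j=0$ for all $j\in J_l$.
As $y_j\ge t_l$ for these $j$, we have $|s-s'|=O(e^{-2\pi t_l})$. The operator
$L_1(m)^{\alpha_1}\cdots L_l(m)^{\alpha_l}$ kills $\eta$ by
Lemma~\ref{l.degree}(a), and it commutes with $e^{\Gamma(s')}$ by
Lemma~\ref{l.lnf}. So it kills $\eta(s')$, and
\[
  L(m)^\alpha\eta(s)=L(m)^\alpha\bigl(\eta(s)-\eta(s')\bigr)
  =O(e^{-2\pi t_l}).
\]
The term is thus $O(t_l^{|\alpha|}e^{-2\pi t_l})$, which tends to zero.
\end{proof}

Divide \eqref{e.wedge} by $|u|\,t^a$ and pass to the limit. This gives
$\bar u_\infty\wedge L^a\eta=0$. Since $\lambda(\bar u_\infty)=0$, contraction
with $\lambda$ yields
\[
  \bar u_\infty\wedge L^a\xi=0 .
\]
The vector $L^a\xi$ is nonzero by Lemma~\ref{l.nonzero}. By
Lemma~\ref{l.degree}(b) for $J=J_k=\{1,\dots,r\}$, it spans $\ext^nB$, where
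$B=\bigoplus_{q<0}I^{p,q}$ has dimension $n$. Therefore $\bar u_\infty\in B$,
and \eqref{e.bigrading} shows that
\[
  u_\infty\in\overline B\subset\bigoplus_{p<0}I^{p,q}.
\]
On the other hand, $u_\infty$ is a nonzero vector of
$F^0_\infty=\bigoplus_{p\ge0}I^{p,q}$ by \eqref{e.uinf}. This contradiction
proves Theorem~\ref{t.bound}, and with it Theorems~\ref{t.local}
and~\ref{t.main}. \qed

\end{document}
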